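\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Timing-Optimal Distributed Architecture for Multi-FPGA Superconducting Qubit Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a dynamic quantum circuit, the time at which a gate becomes ready depends on earlier measurements. If the gate is driven by several control boards, they must still trigger it in the same clock cycle. Existing controllers arrange this by padding, lock-step execution, or handshakes. We replace these with a trigger rule that uses only the broadcast measurement results. For every network with fixed latencies and every structured program, the rule triggers each operation, on each shot, no later than any protocol that is correct for all combinations of branch outcomes. It can be evaluated in polynomial time on full meshes, trees, and rectangular grids. For arbitrary networks we find a sharp threshold: polynomial time suffices to match the optimum of a network whose links are $\alpha$ times slower if $\alpha>3$, and does not if $\alpha<3$, unless $\mathrm{P}=\mathrm{NP}$. We also give repeat-until-success programs on which every handshake scheme, including the booking protocol of Distributed-HISQ, has a shot that is slower by a factor of order $\sqrt{L/g}$, where $L$ is the link latency and $g$ the gate duration. All results are proved in a cycle-level model; we report no gateware or measurements.
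\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uperconducting} quantum processors have outgrown the channel count of a single FPGA. The QubiC architecture of Fruitwala \emph{et al.}~\cite{fruitwala} divides control among small cores. A compiler assigns the pulse timestamps, and a function processor shares measurement results among the cores of one board. Later systems carry results between boards, over a star with 71~ns links~\cite{xu}, a full mesh with 186~ns links~\cite{xcom}, or a tree~\cite{liu}. These latencies can exceed the duration of a gate.

Once boards branch on measurements, they need a way to agree on when to play a shared gate. They can pad each branch to its worst case, follow a common control flow in lock-step~\cite{zettles}, or shake hands before the gate. The strongest scheme we know is BISP, the booking protocol of Distributed-HISQ~\cite{hisq}. It starts each handshake early, so that work of fixed duration can hide the latency, and it reports a 22.8\% reduction in average execution time relative to lock-step. It comes with no optimality guarantee. Faster branch instructions~\cite{mcmit} and program rewrites~\cite{qlin} are complementary, since they change the program that is to be scheduled.

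Our approach draws on the theory of distributed computing. Causal cones go back to Lamport~\cite{lamport}, and simultaneous action requires common knowledge~\cite{hm}. This principle yields agreement protocols that are optimal in every run, and which are sometimes NP-hard to execute~\cite{dm,mt}. The closest results concern timed responses to an external trigger~\cite{bm,gonch,gm}, and include an optimal rule that quantifies over paths of timing constraints~\cite{gonch}. The optimality theorem of~\cite{gm} assumes that responses do not affect later states. In our setting the schedule itself decides when information is created, and that information decides which operations exist. Scheduling with broadcast branch conditions has also been treated heuristically for embedded systems~\cite{eles}.

Here we give an explicit trigger rule and prove that it is optimal on every shot (Theorem~\ref{thm:opt}). We bound its cost on the standard topologies (Theorem~\ref{thm:cost}), determine what polynomial time can achieve on arbitrary ones (Theorem~\ref{thm:three}), and show that no placement of handshakes matches it within a constant factor (Theorem~\ref{thm:sep}).

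\section{Overall Approach and System Requirements}
\label{sec:model}

We consider only the layer that decides when operations start. Pulse synthesis, qubit placement, and the order of dependent operations are given. We require the following:
\begin{enumerate}
\item \textbf{Cycle-exact}: all boards of an operation trigger it together, whatever the measurement outcomes.
\item \textbf{Earliest}: no other correct protocol triggers any operation sooner on any shot.
\item \textbf{General}: branches and loops may be nested, may contain multi-board gates, and may depend on remote results.
\item \textbf{Tractable}: the controller does not enumerate outcome histories.
\end{enumerate}

\subsection{Network}

A set $V$ of $n\ge2$ boards shares a cycle counter that starts at $0$. A message sent by $u$ in cycle $r$ can be used by $v$ in cycle $r+d(u,v)$. Here $d$ is an integer metric with maximum value $H$. Jitter is assumed to be removed by buffering, and we do not model link congestion.

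\subsection{Programs}

A program is a finite sequence of operations and nested if/else statements. Loops are unrolled into nested ifs up to an arbitrary iteration cap. An \emph{operation} $e$ is a rigid group of pulses, or a function processor evaluation, on a nonempty set $P(e)$ of boards.

Each if statement tests its own bit $m$. The bit is produced by an earlier operation $o(m)$ in the same block or an enclosing one. It is \emph{released} on a board $b(m)\in P(o(m))$, exactly $\mu(m)\ge1$ cycles after that board triggers $o(m)$. A result that feeds several if statements is represented by several bits.

The \emph{guard} $\gamma(e)$ is the set of bit values required by the arms that enclose $e$. A \emph{shot} $\omega$ is any assignment of values to all bits. It \emph{executes} $e$ if it satisfies $\gamma(e)$.

Timing constraints are \emph{edges} $(f,e,w)$, where $f$ precedes $e$ in the program text, their guards do not contradict each other, and the lag $w$ is a positive integer. If both operations are executed, their trigger times must satisfy $t(e)\ge t(f)+w$. Edges express channel occupancy, delays, barriers, data transfers, and instruction execution time.

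\subsection{Protocols}

A \emph{protocol} gives each board a deterministic algorithm, which may use unlimited computation and send any messages. It is \emph{valid} if, on every shot, each executed operation is triggered once and in the same cycle on all its boards, no other operation is triggered, and all edges are respected. A randomized protocol that never fails is covered by fixing its seed.

Validity is required for every combination of branch directions. Protocols that rely on logical relations between different branch conditions are therefore outside the comparison. Our rule remains valid when such relations hold.

For each bit $m$ in $\gamma(e)$, we add the \emph{control edge}
\[
\Bigl(o(m),\ e,\ \mu(m)+\max_{v\in P(e)}d(b(m),v)\Bigr).
\]
Every valid protocol already respects these edges, as we show after Lemma~\ref{lem:causal}. Let $g$ be the smallest lag. Let $\lambda(e)$ be the largest total lag of a path ending at $e$, which is the fully padded timestamp of $e$, and let $\Lambda=\max_e\lambda(e)$.

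\section{Architecture}

We keep the cores and function processor of~\cite{fruitwala}, and add one \emph{trigger processor} to each board. Every bit is broadcast, with its identifier, in the cycle of its release. No other messages are needed.

\subsection{Processor Core}

Each core gains one instruction, which halts it until the trigger processor fires a named operation and then restarts its pulse timer. Timestamps within an operation become offsets from this trigger. The carrier phase reference keeps running, and branches use the existing function processor instructions.

\subsection{Trigger Processor}

A \emph{point} is an element of $\Omega=V\times\mathbb Z$. The cone of a point, and the common cone of an operation, are
\begin{align*}
C(v,\tau)&=\{(u,r): r+d(u,v)\le\tau\},\\
C(e,\tau)&=\textstyle\bigcap_{v\in P(e)}C(v,\tau).
\end{align*}
A \emph{region} is $\Omega$ or a finite intersection of cones. By the triangle inequality, a region contains the cone of each of its points. In a given run, a set of points \emph{excludes} $f$ if some bit released at one of those points contradicts $\gamma(f)$.

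For an operation $e$, a deadline $\tau$, and a region $R$, put $R'=R\cap C(e,\tau)$ and define
\begin{multline}
S(e,\tau,R)=[\tau\ge0]\ \wedge\\
\bigwedge_{(f,e,w)}\bigl([R'\text{ excludes }f]\ \vee\ S(f,\tau-w,R')\bigr).
\label{eq:S}
\end{multline}

\medskip\noindent\textbf{Trigger rule.} \emph{Trigger $e$ in the first cycle $\tau$ in which $S(e,\tau,\Omega)$ holds and $C(e,\tau)$ does not exclude $e$.}\medskip

Thus each predecessor must either be known to be skipped, or be certified to have started early enough if it runs. The region shrinks during the recursion, because a certificate must be visible both to the boards that acted on it and to those that later rely on it.

For example, suppose that board A releases $m$ in cycle $r$, plays a pulse of length $x$ if $m=1$, and then shares a gate with a board at latency $L$. The rule starts the gate at $r+x$ if $m=1$, even when $x<L$. If $m=0$, it starts the gate at $r+\min(x,L)$.

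Unrolling~\eqref{eq:S} shows that $S(e,\tau,\Omega)$ is false exactly when there is a \emph{blocking path}. This is a sequence $e_0=e,e_1,\dots,e_k$ with edges $(e_{j+1},e_j,w_j)$ and deadlines $\tau_0=\tau$, $\tau_{j+1}=\tau_j-w_j$, such that $\tau_k<0$ and, for every $j<k$, the region
\[
R_j=\textstyle\bigcap_{i\le j}C(e_i,\tau_i)
\]
does not exclude $e_{j+1}$. By induction in program order, $S$ stays true when $\tau$ or $R$ is enlarged, and it is true whenever $\tau\ge\lambda(e)$.

\subsection{Pulse Timing and Optimality}

\begin{lemma}\label{lem:causal}
Fix a protocol and a region $R$. Suppose that $\omega'$ agrees with $\omega$ on all bits released in $R$ in the run on $\omega$. Then at every $(u,r)\in R$, board $u$ has the same inputs and actions in both runs.
\end{lemma}
\begin{proof}
Use induction on $r$. The inputs at $(u,r)$ are messages sent from earlier points of $R$, and bits whose producers $u$ triggered at earlier points of $R$. So the same messages arrive and the same bits are released. Those bits have equal values by hypothesis.
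\end{proof}

Suppose a valid protocol violated a control edge. Some board $v$ would then trigger $e$ in a cycle $\tau$ although a bit of $\gamma(e)$ is not released in $C(v,\tau)$. By Lemma~\ref{lem:causal} it would also do so with that bit flipped, which contradicts validity.

\begin{lemma}\label{lem:path}
If a valid protocol $\Pi$ triggers $e$ by cycle $\tau$ on the shot $\omega$, then its run on $\omega$ has no blocking path for $(e,\tau)$.
\end{lemma}
\begin{proof}
Suppose $e_0,\dots,e_k$ is such a path. Its guards are jointly satisfiable. Otherwise two of its operations would lie in opposite arms of one if statement. The path is monotone in program order, so all operations between these two would lie in that statement as well. Some edge would then join opposite arms, which is not allowed. Let $\omega^\dagger$ be a shot satisfying all the guards.

List the points $(v,\tau_0)$ for $v\in P(e_0)$, then $(v,\tau_1)$ for $v\in P(e_1)$, and so on, as $p_1,p_2,\dots$. For $i\ge1$ let $Q_i$ be the intersection of the first $i$ cones, and let $K_i$ be the set of bits released in $Q_i$ in the run on $\omega$. Let $\omega^i$ equal $\omega$ on $K_i$ and $\omega^\dagger$ elsewhere, and set $\omega^0=\omega$.

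We claim that the runs on $\omega^{i-1}$ and $\omega^i$ coincide in the cone of $p_i$. For $i=1$ this is Lemma~\ref{lem:causal}. For $i>1$ the two shots differ only on $K_{i-1}\setminus K_i$. By Lemma~\ref{lem:causal} for $Q_{i-1}$, the run on $\omega^{i-1}$ releases these bits at the same points as the run on $\omega$. Those points lie outside the cone of $p_i$, so Lemma~\ref{lem:causal} for that cone proves the claim.

Let $\omega_j$ be the shot reached after the points of $e_0,\dots,e_{j-1}$. We show that $\Pi$ triggers $e_j$ by cycle $\tau_j$ on $\omega_j$. For $j=0$ this is the hypothesis. Assume it for some $j<k$, and step through the points of $e_j$. At each step one board of $e_j$ sees no change through cycle $\tau_j$, so it still triggers $e_j$ in the same cycle. By validity, all boards of $e_j$ do. Hence $e_j$ is triggered by $\tau_j$ on $\omega_{j+1}$.

The shot $\omega_{j+1}$ equals $\omega$ on the bits released in $R_j$, and none of these contradicts $\gamma(e_{j+1})$. It equals $\omega^\dagger$ on all other bits. It therefore executes $e_{j+1}$, and the edge forces a trigger by $\tau_{j+1}$. At the end of the path we obtain a trigger at a negative time, which is impossible.
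\end{proof}

\begin{theorem}\label{thm:opt}
For every network and program, the trigger rule is valid. Its trigger times $t^*$ satisfy
\[
t^*(e,\omega)\le t^\Pi(e,\omega)
\]
for every valid protocol $\Pi$, every shot $\omega$, and every operation $e$ that $\omega$ executes.
\end{theorem}
\begin{proof}
\emph{Validity.} The test for $e$ in cycle $\tau$ depends only on the releases in $C(e,\tau)$. All boards of $e$ have received these by cycle $\tau$, so they decide alike. An executed operation is never excluded. With monotonicity this gives
\begin{equation}
f\text{ executed and }S(f,\tau,R)\ \Longrightarrow\ t^*(f)\le\tau .
\label{eq:cert}
\end{equation}
In particular, an executed $e$ is triggered by cycle $\lambda(e)$. If $(f,e,w)$ joins executed operations, then~\eqref{eq:S} and~\eqref{eq:cert} give $t^*(f)\le t^*(e)-w$.

Now suppose $e$ is not executed, and let $m$ be the outermost bit that contradicts $\gamma(e)$. Then $o(m)$ is executed. If $S(e,\tau,\Omega)$ holds, the control edge and~\eqref{eq:cert} place the release of $m$ in $C(e,\tau)$. So $e$ is excluded, and it is not triggered.

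\emph{Optimality.} Fix $\omega$ and use induction in program order. Let $\tau=t^\Pi(e,\omega)$, and suppose $t^*(e,\omega)>\tau$. Then the run of the rule has a blocking path for $(e,\tau)$. Every bit in a guard on this path has a producer that precedes $e$. By induction, if $\Pi$ releases such a bit in $R_j$, the rule releases it on the same board no later, and hence also in $R_j$. The path is therefore blocking in the run of $\Pi$, contrary to Lemma~\ref{lem:path}.
\end{proof}

It follows that the rule minimizes the mean and every quantile of the circuit duration, for every distribution of outcomes.

\section{Implementation Cost}

\subsection{Resource Utilization}

The trigger processor tabulates~\eqref{eq:S}. An \emph{entry} is a triple $(e,\tau,R')$ that can occur in the recursion, and its \emph{shape} is $R'$ shifted in time by $-\tau$. The shapes, and the wiring between entries, do not depend on the shot and can be compiled in advance. Let $\sigma$ be the largest number of shapes of one operation.

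\begin{theorem}\label{thm:cost}
The following bounds hold.
\begin{enumerate}
\item If all latencies are equal, then $\sigma\le H+1$, and each multi-board operation has a single shape.
\item If the network is a tree, possibly with switches as additional nodes, then $\sigma\le(nH)^2$.
\item On a rectangular grid with equal links, $\sigma\le(H+1)^4$.
\item On any network, if each operation has at most $F$ outgoing edges, then $\sigma\le\sum_{0\le i<H/g}F^i$.
\end{enumerate}
On each shot, each operation has a window of $H$ consecutive deadlines. Its entries are false before the window, and are true or not needed after it.
\end{theorem}
\begin{proof}
The region of an entry with deadline $\tau$ is $\{(u,r):r\le h(u)\}$, where
\[
h(u)=\min_i\bigl(\tau_i-d(u,v_i)\bigr).
\]
All $\tau_i$ are at least $\tau$, and the points $(v_i,\tau_i)$ include $(v,\tau)$ for each $v\in P(e)$. Hence $\tau-H\le h(u)\le\tau$, and points with $\tau_i\ge\tau+H$ can be discarded.

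1) We have $h(u)=\tau-H$ unless $P(e)=\{u\}$.

2) Choose points $a,b$, possibly equal, that maximize $d(v_a,v_b)-\tau_a-\tau_b$. Take any $i$ and $u$. After exchanging $a$ and $b$ if necessary, the four-point condition for tree metrics~\cite{buneman} gives
\[
d(v_i,u)+d(v_a,v_b)\le d(v_i,v_a)+d(u,v_b).
\]
Maximality gives $d(v_i,v_a)-\tau_i\le d(v_a,v_b)-\tau_b$. Adding the two, we get $\tau_i-d(u,v_i)\ge\tau_b-d(u,v_b)$. So $a$ and $b$ determine $h$, and each has at most $nH$ choices.

3) With link latency $L$, we have $d(u,v)=\max_x L\,x\cdot(u-v)$ over $x\in\{\pm1\}^2$. Fix $v_0\in P(e)$. Then $h(u)=\min_x(c_x-L\,x\cdot(u-v_0))$, where the four integers $c_x=\min_i(\tau_i+L\,x\cdot(v_i-v_0))$ lie in $[\tau-H,\tau]$.

4) The points that remain after discarding come from a path that leaves $e$ and has total lag below $H$.

For the window, first let $f$ be executed. Its entries are false for $\tau<t^*(f)$, by~\eqref{eq:cert}. For $\tau\ge t^*(f)+H$ their regions contain $C(f,t^*(f))$, so they are true by monotonicity. If $f$ is not executed, let $r$ be the release cycle of the outermost bit that contradicts $\gamma(f)$. The control edge makes its entries false for $\tau<r$. For $\tau\ge r+H$, the region of every calling entry excludes $f$.
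\end{proof}

In cases 1--3 the exact optimum is therefore computed in polynomial time, with at most $H\sigma$ nontrivial entries per operation. Cases 1 and 2 cover the topologies of~\cite{xu,xcom,liu}.

\subsection{Evaluation Latency}

Theorem~\ref{thm:opt} charges no protocol for computation. We now charge ours. Suppose entries are evaluated in parallel, and one application of~\eqref{eq:S}, including the exclusion and trigger tests, takes $\delta<g$ cycles. Put
\[
\Delta=\lceil\delta(1+H/g)\rceil,\qquad J=\lceil H/(g-\delta)\rceil .
\]

\begin{proposition}\label{prop:delay}
Such hardware attains the optimal schedule of the program in which every $\mu(m)$ is increased by $\Delta$. If boards also exchange table entries, each needs to evaluate only operations fewer than $J$ edges upstream of its own.
\end{proposition}
\begin{proof}
Consider a board evaluating an entry of one of its own operations, with deadline $\tau$. An entry at recursion depth $j$ has deadline at most $\tau-jg$. The bits it tests therefore arrive by cycle $\min(\tau,\tau-jg+H)$, and they then pass through $j+1$ steps. Since $\delta<g$,
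\[
(j+1)\delta-\max(0,jg-H)\le\delta(1+H/g)\quad\text{for all }j .
\]
So the result is ready by $\tau+\Delta$.

Alternatively, an entry at depth $J$ can be supplied by a board of its own operation. By induction on the deadline, it arrives by $\tau-Jg+\Delta+H$. After $J$ further steps, the time is still at most $\tau+\Delta$.

Finally, run the rule as if each bit were released $\Delta$ cycles later than it is. All inputs then arrive $\Delta$ cycles early, and the decision for cycle $\tau$ is ready by $\tau$.
\end{proof}

The penalty is thus paid per feedback step, and not per shared gate.

\section{Compiler Tools for Arbitrary Networks}

On an irregular network the number of shapes can be large. To measure what is lost by merging them, we use resource augmentation~\cite{kp}. Fix a rational $\alpha\ge1$, and call the metric $\bar d=\lceil\alpha d\rceil$ the \emph{slow network}. A valid protocol for $d$ is \emph{$\alpha$-competitive} if it triggers every executed operation, on every shot, no later than the optimum for $\bar d$. A family of protocols is \emph{efficient} if its compile time and its work per cycle are polynomial in the unrolled program size, $n$, $H$, and $\Lambda$.

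\begin{theorem}\label{thm:three}
If $\alpha>3$, there is an efficient family of $\alpha$-competitive protocols for all networks and programs. If $\alpha<3$, there is none, unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\subsection{Region Summaries}

Let $\alpha>3$. Choose an integer $\kappa\ge1$ such that $\varepsilon=1/\kappa$ satisfies $3+4\varepsilon+2\varepsilon^2\le\alpha$. A \emph{summary} $q$ consists of a queue of at most $\kappa^2$ points and a cutoff $T$. It represents the set $A(q)$ of points $(u,r)$ that have $r\le T$ and lie in the slow cone of every queued point. The initial summary has an empty queue and $T=\infty$.

Points are fed to the summary in order of nonincreasing time. A point $(v,\tau)$ is processed as follows:
\begin{enumerate}
\item Find a latest point of $A(q)$ that lies in the slow cone of $(v,\tau)$. Call it the \emph{witness}, and set $T$ to its time.
\item If the queue is empty, or if the time $\tau'$ of its newest point satisfies $\tau'-\tau>\varepsilon(\tau-T)$, append $(v,\tau)$.
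\item If the queue now has more than $\kappa^2$ points, remove the oldest.
\end{enumerate}
By induction, every point with time $\tau-\lceil\alpha H\rceil$ is a candidate in step 1. So the witness exists, and $\tau-\lceil\alpha H\rceil\le T\le\tau$. The cutoff never increases.

\begin{lemma}\label{lem:summary}
The set $A(q)$ contains the intersection of the slow cones of all points fed so far. It is contained in the real cone of each of them.
\end{lemma}
\begin{proof}
The first claim follows by induction, because an update removes no point of $A(q)$ that lies in the new slow cone.

For the second, fix $(u,r)\in A(q)$. Let $(v_1,\tau_1),\dots,(v_N,\tau_N)$ be all the points ever appended, and let $\rho_i\ge0$ be $\tau_i$ minus the time of its witness. Step 2 gives $\varepsilon\rho_i<\tau_{i-1}-\tau_i$ for $i\ge2$. If $0<i-l\le\kappa^2$, the witness of point $i$ lies in the slow cones of both $l$ and $i$. Hence
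\begin{equation}
\bar d(v_l,v_i)\le\tau_l-\tau_i+2\rho_i .
\label{eq:hop}
\end{equation}
We claim that every appended point satisfies
\begin{equation}
\bar d(u,v_l)\le(1+2\varepsilon)(\tau_l-r).
\label{eq:kept}
\end{equation}
This is immediate if $l$ is still queued. Otherwise $N-l\ge\kappa^2$. Since $r\le\tau_N$, telescoping gives $\sum_{i>l}\rho_i\le(\tau_l-r)/\varepsilon$. Among the indices $l+1,\dots,N$, some residue class modulo $\kappa^2$ therefore has $\sum\rho_i\le\varepsilon(\tau_l-r)$. Walk from $l$ through this class, applying~\eqref{eq:hop} at each step. The last index $i$ of the class is still queued, so $\bar d(v_i,u)\le\tau_i-r$. Summing proves~\eqref{eq:kept}.

Now let $(v,\tau)$ be a point that was not appended. Let $T'\ge r$ be the time of its witness, and let $l$ be the newest queued point at that moment. Then $\tau_l-\tau\le\varepsilon(\tau-T')$, so $\tau_l-r\le(1+\varepsilon)(\tau-r)$. Passing through the witness gives
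\[
\bar d(v_l,v)\le(\tau_l-T')+(\tau-T')\le(2+\varepsilon)(\tau-r).
\]
Together with~\eqref{eq:kept}, this yields
\begin{align*}
\bar d(u,v)&\le\bigl[(1+2\varepsilon)(1+\varepsilon)+2+\varepsilon\bigr](\tau-r)\\
&\le\alpha(\tau-r).
\end{align*}
Since $\bar d\ge\alpha d$, every fed point $(v,\tau)$, appended or not, satisfies $d(u,v)\le\tau-r$.
\end{proof}

\subsection{Scheduling with Summaries}

\begin{proof}[Proof of Theorem~\ref{thm:three} for $\alpha>3$]
Define $\tilde S(e,\tau,q)$ as in~\eqref{eq:S}, with the same edges, but with $R'$ replaced by the summary $q'$ obtained by feeding $q$ the points $(v,\tau)$ for $v\in P(e)$. Exclusion is tested in $A(q')$.

Call a triple \emph{reachable} if it occurs in the full expansion of $\tilde S$ from some operation, some deadline in $[0,\Lambda]$, and the initial summary. Summaries do not depend on the shot, and they number at most
\[
\bigl(n(\Lambda+1)+1\bigr)^{\kappa^2}\bigl(\Lambda+\lceil\alpha H\rceil+2\bigr).
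\]
So the reachable triples can be listed and evaluated in polynomial time. Trigger $e$ in the first cycle $\tau$ in which $\tilde S(e,\tau,q)$ holds for some reachable triple and $C(e,\tau)$ does not exclude $e$.

By Lemma~\ref{lem:summary}, this test consults only releases in the real cone $C(e,\tau)$, so the boards of $e$ agree. Implication~\eqref{eq:cert} holds for reachable triples by construction. The rest of the validity proof of Theorem~\ref{thm:opt} applies unchanged.

Let $\Pi$ be valid on the slow network. It respects our control edges, which are no longer than its own. Fix a shot, and let $e$ be the first operation in program order that we trigger later than $\Pi$ does. Put $\tau=t^\Pi(e)$, so that $\tau<\Lambda$. Then $\tilde S(e,\tau,\cdot)$ is false for the initial summary, which gives a path that is blocking with respect to the sets $A(q')$. By Lemma~\ref{lem:summary}, it is also blocking with respect to the smaller slow regions $R_j$. We release the bits of its guards no later than $\Pi$ does, so it is blocking in the run of $\Pi$. This contradicts Lemma~\ref{lem:path} on the slow network.
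\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:three} for $\alpha<3$]
We reduce from 3-SAT on $\nu$ variables. List all $M=8\binom{\nu}{3}$ possible clauses. Put $L=\lceil(M+2\nu+2)/(3-\alpha)\rceil$ and $T_0=\lceil\alpha L\rceil+1$.

The network has two sides. One has a board $u_j$ for each clause $j$. The other has a base board and a board for each literal. Distinct boards on the same side are at distance $2L$. The distance from $u_j$ to a literal of clause $j$ is $3L$, and all other distances between the sides are $L$. The triangle inequality holds, since every triangle has sides proportional to $(2,2,2)$, $(2,1,1)$, $(2,1,3)$, or $(2,3,3)$.

Each $u_j$ performs a measurement that has no incoming edge and releases a bit $m_j$ after one cycle. On a single channel, the base board plays a delay of length $T_0$, then for each $j$ a one-cycle pulse $X_j$ if $m_j=1$, and then an operation $Y_0$. For $i=1,\dots,\nu$, two parallel gates follow $Y_{i-1}$, each shared by the base board and one of the two literal boards of variable $i$. An operation $Y_i$ on the base board follows both. These lags are all $1$. On both the real and the slow network,
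\[
\lambda(Y_\nu)=\Lambda=T_0+M+2\nu\le3L .
\]

Given a formula, take the shot in which $m_j=0$ exactly for its clauses, and run the trigger rule on either network. Every bit is released in cycle $1$. A blocking path for $(Y_\nu,\Lambda-1)$ must have total lag $\Lambda$. It therefore selects one literal of each variable and visits every $X_j$.

On such a path, the cones that define the exclusion test for $X_j$ have deadlines between $T_0$ and $3L-1$. On both networks, they contain the release of $m_j$ unless they belong to a literal of clause $j$. So $X_j$ is excluded exactly when $m_j=0$ and the selected literals fail to satisfy clause $j$. A blocking path thus exists if and only if the formula is satisfiable.

On both networks, then, the optimal time of $Y_\nu$ is $\Lambda$ for a satisfiable formula and at most $\Lambda-1$ otherwise. An $\alpha$-competitive protocol lies between the two optima, by Theorem~\ref{thm:opt}. Running it for $\Lambda$ cycles decides satisfiability.
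\end{proof}

The program in this reduction depends only on $\nu$. Hence unlimited compile time does not help a controller of polynomial size, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

\section{Analytical Demonstration: A Repeat-Until-Success Chain}

We now compare the rule with existing schemes. Take boards $0,\dots,k$ with all latencies equal to $L$. The program has $s$ rounds. In round $j$, each board first runs a local repeat-until-success loop~\cite{rus}, whose attempts last $\mu\ge g$ cycles and release their result at the end. Gates $G_{j,1},\dots,G_{j,k}$ of duration $g$ follow, with $G_{j,i}$ shared by boards $i-1$ and $i$. Each board performs its own operations in this order. There is no barrier between rounds.

We formalize the existing methods as \emph{handshake schemes}. The compiler assigns each gate to a handshake among any set of boards that includes those of the gate. The gate is triggered after that handshake completes, at a fixed offset from the time agreed in it. A handshake completes at least $L$ cycles after its last member enters. A board enters its handshakes in program order, each after the previous one has completed, but possibly long before the gates concerned. The start of the shot counts as a completed handshake.

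Padding uses only this initial handshake. Lock-step execution amounts here to one global handshake per round. Early entry models the bookings of BISP, and the free choice of members models its neighbor-level and region-level modes~\cite{hisq}. Arbitrary mixtures are allowed.

\begin{theorem}\label{thm:sep}
Let $s\ge2$, $L\ge s(s-1)g$, and $\eta>0$. If $k$ and then the iteration cap are chosen large enough, every valid handshake scheme has a shot that takes at least $s-\eta$ times as long as it does under the trigger rule.
\end{theorem}
\begin{proof}
We first bound the rule. Consider the protocol that treats each loop as lasting $L$ cycles longer than it does, and starts each loop and gate as soon as its predecessors finish. Every board hears of each loop exit in time to compute this schedule, so the protocol is valid.

A dependency path contains at most $s$ loops. Its gate index rises within a round and falls by at most one between rounds, so it contains at most $k+2s$ gates. By Theorem~\ref{thm:opt}, the rule takes at most
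\[
B=(k+2s)g+s(\mu+L)
\]
cycles, plus the largest total retry time on any path.

Fix a handshake scheme, and let $D$ be its duration on the shot without retries. We may assume $D<sB$, since otherwise that shot proves the claim. Call $(j,i)$ \emph{tied} if $G_{j,i-1}$ and $G_{j,i}$ are assigned to the same handshake. Their trigger times then differ by the same amount on all shots, and this amount is at most $D$.

For $0\le a\le k-2s+2$, put $i_j=a+2(s-j)$. Let \emph{diagonal} $a$ consist of the pairs $(j,i_j)$ with $1\le j<s$. Different diagonals are disjoint.

Suppose every diagonal has an untied pair. Then some round has at least $(k-2s+3)/(s-1)$ untied pairs. At each of them, the board common to the two gates enters the second handshake only after the first has completed. Hence
\[
D\ge\frac{(k-2s+3)L}{s-1}\ge s(k-2s+3)g ,
\]
and $D/B\ge s-\eta$ for large $k$.

Otherwise some diagonal is entirely tied. Take the shot in which, for each $j\le s$, board $i_j$ spends $W$ cycles on retries in round $j$, and no other loop retries. Along a dependency path, the board index of successive loops falls by at most one per round, whereas $i_j$ falls by two. No path contains two of the slow loops, so the rule takes at most $B+W$.

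Under the handshake scheme, $G_{j,i_j}$ follows the slow loop of round $j$. The tied gate $G_{j,i_j-1}$ starts at most $D$ cycles earlier. That gate uses board $i_j-2=i_{j+1}$, so it precedes the slow loop of round $j+1$. The duration is therefore at least $sW-s^2B$. For large $W$, chosen independently of the scheme, this exceeds $(s-\eta)(B+W)$.
\end{proof}

One may take $s=\lfloor\sqrt{L/g}\rfloor$ when this is at least $2$, so the gap is unbounded. For an assumed gate duration of 30~ns, the link latencies reported in~\cite{xu} and~\cite{xcom} allow $s=2$ and $s=3$, respectively. Charging our evaluation delay lengthens each attempt from $\mu$ to $\mu+\Delta$, and the same proof gives a ratio approaching $s\mu/(\mu+\Delta)$.

Theorem~\ref{thm:sep} concerns the worst shot of each scheme. When every gate has its own handshake, there is also a gap in the mean. Take one round, and let each attempt succeed independently with a fixed probability. The scheme needs at least $(k-1)L$ cycles on every shot. The longest of the $k+1$ loops has expected length $O(\log k)$, so the rule needs $kg+O(\log k)$ cycles on average. The ratio is asymptotically at least $L/g$.

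\section{Conclusion}

We have determined the earliest cycle in which a distributed controller can trigger each operation of a dynamic circuit, and have shown that one rule attains all of these times at once. In the model of Section~\ref{sec:model}, the rule is never later than static timestamps, lock-step execution, or booking, and it can be faster than any mixture of them by an unbounded factor. It is tractable on the standard topologies. On arbitrary networks, the threshold for efficient protocols is a factor of three in link latency; the endpoint $\alpha=3$ remains open.

These guarantees assume fixed latencies, a fixed program, and correctness for every combination of branch outcomes. Hardware pays the evaluation delay of Proposition~\ref{prop:delay}, which can outweigh the gain on circuits whose handshakes are already fully hidden. The separations use constructed programs and do not predict typical speedups. FPGA area, the attainable step time $\delta$, and the effect on circuit fidelity remain to be measured.

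\end{document}
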